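\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\sgn}{sgn}

\title{Integral Hodge classes on Fermat fourfolds of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
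Let $X^4_m$ be the Fermat fourfold of degree $m$. We prove the \emph{integral} Hodge conjecture for $X^4_m$ whenever $m$ is prime to $6$ and not divisible by $25$. For every odd $m$ we prove the Hodge conjecture with coefficients in $\Z[1/m]$, and with coefficients in $\Z[1/5]$ if $3\nmid m$. The rational conjecture is now known in all degrees, but its proofs do not bound denominators.

The proof uses no computer. It combines a classification of the Hodge sextuples of all odd levels, a proof in odd degree of the Degtyarev--Shimada conjecture on linear cycles, and cycles obtained from divisors on an auxiliary surface. These last cycles are needed: already for $m=35$, planes and Aoki's surfaces do not generate the Hodge lattice. We also obtain the integral Hodge conjecture for Fermat varieties of odd prime degree in every dimension. Finally, in each fixed dimension only finitely many primes not dividing the degree can occur as denominators.
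\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}
Let $X^n_m\subset\PP^{n+1}$ be the complex Fermat variety $x_0^m+\dots+x_{n+1}^m=0$, with $m\ge3$. For even $n$, let $\Alg\subset\Hdg\subset H^n(X^n_m,\Z)$ be the groups of classes of algebraic cycles and of Hodge classes, and put
\[
\ZZ^n_m=\Hdg/\Alg .
\]
Outside the middle degree the integral cohomology is generated by linear sections and linear subspaces. So the Hodge conjecture for $X^n_m$ says that $\ZZ^n_m$ is finite, and the integral Hodge conjecture says that it is zero.

The rational question is settled. After work of Shioda \cite{Shioda}, Ran \cite{Ran}, Aoki \cite{Aoki83,Aoki87} and da Silva \cite{daSilva}, Jumagulov \cite{J} proved finiteness of $\ZZ^4_m$ for odd $m\le199$ by a computer census. Favero and Kelly \cite{FK} gave another proof for $m=33$. A theorem of Kang \cite{Kang} states finiteness for fourfolds of every degree, and \cite{MMRV} applies it in higher dimension. OpenAI's theorem on CM abelian varieties \cite{OpenAI} implies finiteness for all $n$ and $m$. For $n\ge4$ the integral statement has been published, to our knowledge, only for finitely many pairs $(n,m)$. For fourfolds the results compare as follows.
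\begin{center}\small
\begin{tabular}{lll}
\toprule
source & degrees & coefficients\\
\midrule
Jumagulov \cite{J} & odd $m\le199$ & $\Q$\\
Kang \cite{Kang}; OpenAI \cite{OpenAI} & all $m$ & $\Q$\\
Voisin \cite{Voisin} & $m=3$ & $\Z$\\
computations \cite{DS,AMV} & a few small $m$ & $\Z$\\
this paper & all odd $m$ & $\Z[1/m]$\\
this paper & $\gcd(m,6)=1$, $25\nmid m$ & $\Z$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[main theorem]\label{thm:main}
Let $m\ge3$ be odd.
\begin{enumerate}
\item[(i)] If $3\nmid m$ and $25\nmid m$, the integral Hodge conjecture holds for $X^4_m$.
\item[(ii)] If $3\nmid m$, then $\ZZ^4_m$ is a finite $5$-group.
\item[(iii)] In all cases $\ZZ^4_m$ is finite and is killed by a power of $m$.
\end{enumerate}
\end{theorem}

The proof does not use the census of \cite{J} or the theorems of \cite{Kang,OpenAI}. It stops short of the integral conjecture in every degree; \S\ref{sec:open} lists what is left.

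\medskip
\noindent\emph{Notation.} The group $G=\mu_m^{n+2}/\mu_m$ acts on $X=X^n_m$. We write its characters as tuples $a=(a_0,\dots,a_{n+1})$ of elements of $\frac1m\Z/\Z$ with sum $0$, and say that they have \emph{level} $m$. The primitive cohomology is the sum of eigenlines $V(a)$, one for each $a$ in the set $\mathfrak A$ of characters with no zero entry. Let $B_1(x)=x-\frac12$ on $(0,1)$, extended periodically with $B_1(0)=0$. A character $a\in\mathfrak A$ is \emph{Hodge} if $\sum_iB_1(ta_i)=0$ for all $t$ prime to $m$. The lines $V(a)$ with $a$ Hodge, together with $\eta=h^{n/2}$, span $\Hdg\otimes\C$ \cite{Shioda}; here $h$ is the hyperplane class.

A character is \emph{paired} if its entries can be grouped into pairs $(x,-x)$. The \emph{standard} characters are the permutations of
\[
\sigma_{p,x}=\bigl(x,\,x+\tfrac1p,\dots,x+\tfrac{p-1}p,\,-px\bigr)\quad(p\text{ an odd prime}),\qquad
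\sigma_{2,x}=\bigl(x,\,x+\tfrac12,\,-2x,\,\tfrac12\bigr),
\]
with $px\ne0$. We call $-px$ the \emph{special} entry. Paired and standard characters are Hodge. Juxtaposition of tuples is written $*$.

Let $\mathcal R$ be the abelian group generated by symbols $[x]$, $x\in\Q/\Z$, with the relations $[0]=0$ and $[x]+[-x]=0$. Put $\nu(a)=\sum[a_i]$, and let $S_m\subset\mathcal R$ be generated by the classes of the standard characters of level $m$. We need four further Hodge characters:
\begin{align*}
\xi_{15}&=\tfrac1{15}(1,7,10,12),&\xi_{33}&=\tfrac1{33}(1,4,16,22,25,31),\\
\xi_{21}&=\tfrac1{21}(1,4,18,19),&\xi_{39}&=\tfrac1{39}(1,16,22)*\tfrac1{39}(7,34,37).
\end{align*}
The last two are exceptional orbits of the census in \cite{J}.

\begin{theorem}[Hodge sextuples of odd level]\label{thm:A}
Let $a$ be a Hodge sextuple of odd level $m$.
\begin{enumerate}
\item[(i)] Modulo $S_m$, the class $\nu(a)$ is an integral combination of the $\nu(\xi_N)$ with $N\mid m$ and $N\in\{15,21,33,39\}$.
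\item[(ii)] If $3\nmid m$, then $a$ is paired or is a permutation of some $\sigma_{5,x}$.
\end{enumerate}
\end{theorem}

Part (ii) is the classical description behind the rational theorem in degree prime to $6$ (see \cite{Aoki83,daSilva}). We reprove it on the way to (i).

\begin{theorem}[linear cycles]\label{thm:B}
Let $m$ be odd and $n$ even. The classes of the linear subspaces $\{x_{j}=\beta_{ij}x_{i}:\{i,j\}\in J\}$ of $X^n_m$, where $J$ is a pairing of the coordinates and $\beta_{ij}^m=-1$, generate a primitive subgroup of $H^n(X^n_m,\Z)$. Consequently the integral Hodge conjecture holds for $X^n_m$ if $m$ is an odd prime, or if every prime factor of $m$ exceeds $n+2$.
\end{theorem}

This is the odd-degree case of Conjecture~1.2 of Degtyarev and Shimada \cite{DS}; the case of surfaces is due to Degtyarev \cite{Deg}. We know of no published proof for $n\ge4$. We do recall an informal announcement in odd degree, for which we cannot give a reference, and so we claim no priority for Theorem~\ref{thm:B}.

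\begin{theorem}[all degrees and dimensions]\label{thm:C}
For each even $n$ there is an integer $C_n\ge1$ such that, for every $m$, the group $\ZZ^n_m$ is killed by a power of $C_nm$.
\end{theorem}

This is the only result that depends on \cite{OpenAI}, and $C_n$ is not effective.

\medskip
\noindent\emph{Sources of the methods.} The character sums of \S\ref{sec:A} follow Koblitz--Rohrlich \cite{KR} and Aoki \cite{Aoki83}. The induction in \S\ref{sec:B} is modelled on arguments for Tanisaki and Specht ideals \cite{GP,MOY}. The use of Newton's identities in \S\ref{sec:quot} comes from Aoki's cycles \cite{Aoki87}. Lemma~\ref{lem:ops} is an integral form of the inductive structure of \cite{SK,Shioda} and of the calculus of \cite{Aoki87}. The passage from degree $33$ to a cubic fourfold is the one used in \cite{FK}. The results we quote are stated in Appendix~\ref{app}.

\section{Hodge sextuples of odd level (Theorem~\ref{thm:A})}\label{sec:A}
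In this section all levels are odd. We identify $[x]$ with the function $\delta_x-\delta_{-x}$, so that elements of $\mathcal R$ become odd integer-valued functions $f$ on $\Q/\Z$. The \emph{weight} of a function is $\|f\|=\sum|f(x)|$. The \emph{entries} of $f$ are the points where $f>0$, counted with multiplicity, so there are $\|f\|/2$ of them. Call $f$ Hodge if $\sum f(x)B_1(tx)=0$ for all $t$ prime to the level.

Let $O_M$ be the set of elements of exact order $M$, and $f_M$ the restriction of $f$ to $O_M$. Call $M$ a \emph{top order} if $f_M\neq0$ and $f$ vanishes in all orders that are proper multiples of $M$.

Let $\chi$ be an odd primitive Dirichlet character of conductor $N$. Average the Hodge condition against $\bar\chi(t)$ and divide by the nonzero Bernoulli number $B_{1,\bar\chi}$. This gives
\begin{equation}\label{eq:chi}
\sum_{M:\,N\mid M}\frac1{\varphi(M)}\prod_{p\mid M}\bigl(1-\bar\chi(p)\bigr)\sum_{u\in(\Z/M)^\times}f(u/M)\chi(u)=0 .
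\end{equation}
Call a function on $O_M\cong(\Z/M)^\times$ \emph{null} if it is orthogonal to every primitive character modulo $M$. By \eqref{eq:chi} and oddness, $f_M$ is null whenever $f$ is Hodge and vanishes in the orders that are proper multiples of $M$. For prime $M$, null means constant. Hence a top order of a Hodge function is never prime.

For $p\mid M$ let $U_p$ be the kernel of $(\Z/M)^\times\to(\Z/(M/p))^\times$. Its orbits in $O_M$ are the \emph{$p$-lines}. A $p$-line is the part of a coset of $\frac1p\Z/\Z$ lying in $O_M$. It has $p$ points if $p^2\mid M$, and $p-1$ points otherwise.

A function $g$ is null exactly when $\prod_p(1-\tau_p)g=0$ for all choices of $\tau_p\in U_p$. On each orbit of $U=\prod U_p$ we view $g$ as an array with one direction for each $p\mid M$. Fix one direction. The array is null exactly when the differences of its slices in that direction are null arrays in the remaining directions. An array with no directions is a number, and is null only if it is $0$.

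\begin{lemma}\label{lem:small}
A nonzero null integer array of weight at most $6$, all of whose directions are $\ge5$, is $\pm1_L$ for a $5$-line or $7$-line $L$. In particular its weight is at least $4$.
\end{lemma}
\begin{proof}
With one direction the array is constant and the claim is clear. With more, slice along a direction $p\ge7$ and use induction. If some slice is zero, all slices are null. Then only one is nonzero, and it is a signed line. If no slice is zero, there are six slices, each of weight $1$. Their differences are null of weight at most $2$, hence zero, so the array is a signed $7$-line.
\end{proof}

\begin{lemma}\label{lem:null}
Let $M>1$ be prime to $6$. Let $g\ne0$ be a null integer function on $O_M$, even or odd, with $\|g\|\le12$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $g=\pm1_L\pm1_{-L}$ for a $5$-line or $7$-line $L\ne-L$.
\item[(b)] $M\in\{5,7,11,13\}$ and $g$ is constant.
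\item[(c)] $M=35$, $\|g\|=12$, and the sums of $g$ along the $5$-lines are not all equal.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M$ is prime we have (b). If $M$ is not squarefree, then $-1\notin U$. So $-1$ permutes the arrays in pairs, each array has weight at most $6$, and Lemma~\ref{lem:small} gives (a).

Suppose $M$ is squarefree and composite, with a prime factor $p\ge11$, and slice along $p$. Opposite slices have equal weight. If some slice is zero, all are null, and (a) follows as before. Otherwise there are at least ten nonzero slices, so all have weight at most $2$ and one has weight $1$. Each slice differs from that one by a null array of weight at most $3$, so all slices are equal. Their common support is then a single point stable under $-1$, which is impossible.

There remains $M=35$, where $g(i,j)=r_i+c_j$ on $O_5\times O_7$. If $g$ is odd, we may take $r$ and $c$ odd, with all their values in $\Z$ or all in $\frac12+\Z$. Then $\|g\|=4\sum\max(|r_i|,|c_j|)$, summed over the six pairs $(\pm i,\pm j)$. In the integral case $r$ and $c$ cannot both be nonzero, and we get (a). In the other case all values are $\pm\frac12$, and we get (c).

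If $g$ is even, it is a $2\times3$ integer matrix of weight at most $3$ whose rows differ by a constant. If the constant is $0$, there is one nonzero column, which is (a). Otherwise the constant is $\pm1$ and each column has a single nonzero entry $\pm1$. If these entries lie in one row we have (a), and if not we have (c).
\end{proof}

\begin{lemma}\label{lem:noc}
Let $f$ be Hodge with at most six entries, and let $M=3^eM'$ be a top order, with $3\nmid M'$ and $e\le1$. For $u\in O_{M'}$ put $g(u)=f(u)$ if $e=0$, and $g(u)=f(\frac13+u)-f(\frac23+u)$ if $e=1$. Then $g$ is null and is not of type \textup{(c)}. If $e=0$, then $f$ is positive on a whole $5$-line or $7$-line $L\neq-L$.
\end{lemma}
\begin{proof}
The function $g$ is null because $f_M$ is. It is odd if $e=0$ and even if $e=1$. In case (c) all six entries of $f$ have order $M\in\{35,105\}$. Every odd primitive $\chi$ of conductor $M/5$ has $\chi(5)\ne1$. Indeed, $5$ generates $(\Z/7)^\times$, and for conductor $21$ the value $-\chi(5)$ is a cube root of unity. So \eqref{eq:chi} shows that the sums of $g$ along $5$-lines form a constant function on $O_7$, a contradiction. If $e=0$, type (b) is excluded by oddness, which leaves (a).
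\end{proof}

Call $f$ \emph{reduced} if, for $p=3,5,7$, no $p$-line in a top order contains $(p+1)/2$ points at which $f>0$.

Suppose that a Hodge function $f$ is positive at that many points of a $p$-line through $x\in O_M$, with $M$ a top order. Then $px\ne0$, since $M$ is not prime. Subtracting $\nu(\sigma_{p,x})$ does not increase the number of entries. It strictly lowers the number of entries of order $M$, and otherwise affects only orders that properly divide $M$. This process terminates. So every Hodge function of level $m$ with at most six entries is congruent modulo $S_m$ to a reduced one with at most six entries.

\begin{proposition}\label{prop:top}
The top orders of a reduced Hodge function $f$ with at most six entries lie in $\{15,21,33,39\}$.
\end{proposition}
\begin{proof}
Let $M=3^eM'$ be a top order, with $3\nmid M'$. Lemma~\ref{lem:noc} excludes $e=0$.

Suppose $e\ge2$. Then $-1\notin U$, so each array of $f_M$ has weight at most $6$. By Lemma~\ref{lem:small}, the differences of its three slices in the direction $3$ are zero or signed lines. Three signed lines cannot sum to zero, so two slices are equal. As $f$ is reduced and odd, both vanish. The third slice is then zero or a signed line, and a signed line contradicts reducedness. Thus $f_M=0$, which is false.

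So $e=1$ and $M'>1$. The numbers $f(\frac13+u)$ and $f(\frac23+u)$ are never both positive or both negative. Hence the function $g$ of Lemma~\ref{lem:noc} has $\|g\|=\|f_M\|$, and is of type (a) or (b). It follows that every top order other than $15$ carries at least three entries. Type (b) is the assertion, so we must exclude type (a).

Replacing $f$ by $-f$ if necessary, assume $g=1_L+1_{-L}$ for a $p$-line $L$ with $p\in\{5,7\}$. There is a partition $L=L^+\sqcup L^-$ such that the entries of order $M$ are the $\frac13+u$ with $u\in L^+$ and the $\frac13-u$ with $u\in L^-$. Reducedness forces $|L^+|=|L^-|=(p-1)/2$. Hence $M=3pM''$ with $M''>1$ prime to $6p$, and $L=\{x+j/p:0<j<p\}$ for some $x\in O_{M''}$.

Let $r$ be the rest of $f$. It has at most two entries if $p=5$, and none if $p=7$. Their orders divide $M$: otherwise there would be a top order not dividing $M$ and carrying at most two entries, whereas $15\mid M$ when $p=5$. Modulo standard elements we have
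\[
[\tfrac13-u]\equiv[\tfrac13+u]+[u]-[3u],\qquad \sum_{u\in L}[\tfrac13+u]\equiv[\tfrac p3+px]-[\tfrac13+x].
\]
Therefore
\[
f'=[\tfrac p3+px]-[\tfrac13+x]+\sum_{u\in L^-}\bigl([u]-[3u]\bigr)+r
\]
is Hodge. All its orders properly divide $M$, so $f'_{3M''}$ and $f'_{M'}$ are null.

Suppose $r$ has no entry of order $3M''$. Then the even null function $u\mapsto f'(\frac13+u)-f'(\frac23+u)$ on $O_{M''}$ is
\[
\pm(\delta_{px}+\delta_{-px})-(\delta_x+\delta_{-x}),
\]
with the plus sign for $p=7$. It has weight $4$, because $px\neq\pm x$. By Lemma~\ref{lem:null} it is constant and $M''=5$. But then $p=7$ and the function takes both signs, a contradiction.

So $p=5$, and at most one entry of $r$ has order $M'$. Then $\|f'_{M'}\|\le10$, and by Lemma~\ref{lem:null} the function $f'_{M'}$ is supported on one pair of opposite $5$-lines. However, the displayed sum has two terms on $L$ and two on $3L\ne\pm L$. One further entry cannot cancel either couple. This contradiction excludes (a).
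\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Replace $\nu(a)$ by a reduced $f$. For each top order $N=3p$, the function $g$ of Lemma~\ref{lem:noc} is constant. For $\xi_N$ this constant is $\pm1$: the numerators prime to $N$ are all $1$ modulo $3$, and represent each class of $\F_p^\times/\pm1$ once. Subtract a multiple of $\nu(\xi_N)$ to make $g=0$. Then $f(\frac13+u)=f(\frac23+u)$ for all $u\in O_p$, so we can remove $f_N$ by subtracting multiples of the $\nu(\sigma_{3,u})$. After this has been done for each $N$, we have a Hodge function supported in prime orders. It is zero.

(ii) By Lemma~\ref{lem:noc}, a nonzero Hodge function of level prime to $6$ has at least four entries. A non-paired Hodge quadruple or sextuple $a$ contains $x+\frac1p,\dots,x+\frac{p-1}p$ for some $p\in\{5,7\}$ and some $x$ with $px\ne0$. If these are all its entries, then $[px]-[x]$ is Hodge, hence zero. This gives $(p-1)x=0$ and $x=0$, which is false. So Hodge quadruples are paired, and for a sextuple $p=5$. If $y,z$ are the two other entries, then $(y,z,-x,5x)$ is Hodge, hence paired. Since $4x\ne0$, we get $\{y,z\}=\{x,-5x\}$.
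\end{proof}

\section{Linear cycles span a primitive lattice (Theorem~\ref{thm:B})}\label{sec:B}
Let $m$ be odd. Put $q=m-1$, $A=\Z[t]/(1+t+\dots+t^q)$ and $h_r(z)=1+z+\dots+z^r$. In $A\otimes A$ consider
\[
\rho(x,y)=\sum_{0\le j\le i<q}x^iy^j=x^{q-1}\sum_{r=0}^{q-1}h_r(x^{-1})\,y^{q-1-r}.
\]
At $m$th roots of unity $x,y\ne1$, its value is $m/(1-x)$ if $xy=1$ and $0$ otherwise. In particular $\rho(y,x)=-x\rho(x,y)$.

Fix a field $k$. For a partition $\lambda$, let $I_N(\lambda)\subset A^{\otimes N}\otimes k$ be the ideal generated by the products
\[
\prod_C\Delta_C\prod_{\{i,j\}}\rho(t_i,t_j).
\]
Here $\{1,\dots,N\}$ is divided in all possible ways into pairs $\{i,j\}$ and sets $C$ whose sizes are the column lengths of $\lambda$, and $\Delta_C$ is the Vandermonde determinant of the $t_i$ with $i\in C$.

Given $a\in(\Z/m\smallsetminus0)^N$, cancel pairs of opposite entries as long as possible. The multiplicities of the remaining values form a partition $\lambda(a)$. We use the basis of monomials with all exponents less than $q$, ordered lexicographically with $t_N>\dots>t_1$.

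\begin{lemma}\label{lem:lead}
There is an injection $a\mapsto d(a)\in\{0,\dots,q-1\}^N$ such that $t^{d(a)}$ is the leading monomial of an element of $I_N(\lambda(a))$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Write $a=(a',v)$ and $\mu=\lambda(a')$. Let $v_1,\dots,v_c$ be the values that remain in $a'$, with multiplicities $\mu_1\ge\dots\ge\mu_c$. As $m$ is odd, the $2c$ residues $\pm v_j$ are distinct. Put $d(a)=(d(a'),e)$, where $e=j-1$ if $v=v_j$, and $e=q-j$ if $v=-v_j$. The other $q-2c$ values of $v$ receive the exponents $c,\dots,q-c-1$ in any order. This map is injective.

It suffices to find, for each generator $P$ of $I_{N-1}(\mu)$, an element of $I_N(\lambda(a))$ of the form $Pt_N^e+(\text{lower powers of }t_N)$.

If $v$ is not one of the $-v_j$, then $\lambda(a)$ is obtained from $\mu$ by adding a box to a column, possibly empty, of length $s\le e$. Let $C$ be the corresponding set in $P$. Then $t_N^{e-s}P\prod_{i\in C}(t_N-t_i)$ has the required form.

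If $v=-v_j$, a box is removed from a column of length $s\ge j$. Let $C$ be the corresponding set, and put $z_i=t_i^{-1}$. Consider the determinant
\[
\det\bigl(1,\,z_i,\dots,z_i^{s-2},\,t_i^{1-q}\rho(t_i,t_N)\bigr)_{i\in C}.
\]
Expansion along the last column shows that it lies in the ideal generated by the products $\Delta_{C\smallsetminus i}\,\rho(t_i,t_N)$. The terms $h_r(z_i)$ with $r\le s-2$ contribute nothing. So the determinant has degree $q-s\le e$ in $t_N$, and its leading coefficient is a unit times $\Delta_C$. Multiply it by the inverse unit, by the other factors of $P$, and by $t_N^{s-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $I\subset A^{\otimes(n+1)}$ be the ideal generated by the products of $n/2$ factors $\rho(t_i,t_j)$ in disjoint pairs of variables. By (A2) in the appendix, we must show that $A^{\otimes(n+1)}/I$ is torsion free. Let $\Gamma$ be the set of $a$ of length $n+1$ with $\lambda(a)=(1)$. The values of $\rho$ show that $I$ has rank at most $|\Gamma|$. For each prime $\ell$, the image of $I$ modulo $\ell$ is $I_{n+1}((1))$, which has dimension at least $|\Gamma|$ by Lemma~\ref{lem:lead}. So the quotient has no $\ell$-torsion.

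The linear subspaces span $\C\eta\oplus\bigoplus_{a\text{ paired}}V(a)$ over $\C$. In the degrees named in the theorem every Hodge character is paired, by (A3). The last assertion follows.
\end{proof}

\section{Cycles from symmetric quotients}\label{sec:quot}
Fix a prime $\ell$, and let $\OO\subset\C$ be generated over $\Z_{(\ell)}$ by the roots of unity of order prime to $\ell$. It is faithfully flat over $\Z_{(\ell)}$. Cohomology now has coefficients in $\OO$. A class on a smooth variety is \emph{algebraic} if it is an $\OO$-linear combination of cycle classes. A class on $X$ is \emph{Hodge} if it lies in $\Hdg\otimes\OO$.

Write $G=G'\times G_\ell$, where $G_\ell$ is the $\ell$-part. A character $b$ of $G'$ is a tuple of entries of order prime to $\ell$. It defines an idempotent $\epsilon_b\in\OO[G']$ and a \emph{block} $H_b=\epsilon_bH^n(X)$. The characters in the block are those whose prime-to-$\ell$ part is $b$. We have $\ZZ^n_m\otimes\Z_{(\ell)}=0$ if and only if the Hodge classes in every block are algebraic.

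\begin{lemma}\label{lem:open}
Let $I$ be a nonempty set of indices with $b_i\ne0$ for $i\in I$, and let $U\subset X$ be the open set where $x_i\ne0$ for all $i\in I$.
\begin{enumerate}
\item[(i)] Restriction gives $H_b\cong\epsilon_bH^n(U)$. A class in $H_b$ is algebraic if its restriction is.
\item[(ii)] Let $K\subset G$ act freely on $U$, and let $W$ be a group of coordinate permutations normalizing $K$. If $\xi\in H_b$ is $K$-invariant, then $\sum_{\sigma\in W}\sigma^*\xi$ is pulled back from $X/(K\rtimes W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Stratify $X\smallsetminus U$ by the vanishing of coordinates. On each stratum, the roots of unity that scale some $x_i$ with $i\in I$ act trivially. Hence $\epsilon_b$ kills the cohomology and the Borel--Moore homology of $X\smallsetminus U$. It follows that $\epsilon_bH_c^*(U)=\epsilon_bH^*(X)=\epsilon_bH^*(U)$, and these groups vanish outside degree $n$. Taking the closure of a cycle on $U$ and applying $\epsilon_b$ proves (i).

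The Hochschild--Serre spectral sequence with compact supports now gives $\epsilon_bH^n_c(U/K)=H_b^K$. Extending by zero, we see that $\xi$ is pulled back from $X/K$. Finally apply the transfer for the action of $W$ on $X/K$, which exists with any coefficients \cite[Ch.~III]{Bredon}.
\end{proof}

Let $K_{d,s}$ be the group of $(g_1,\dots,g_s)\in\mu_d^s$ with product $1$, acting on $x_1,\dots,x_s$. The invariants of $K_{d,s}\rtimes\Sy_s$ in $\C[x_1,\dots,x_s]$ form the polynomial ring in $e_1,\dots,e_{s-1},w$. Here $e_j$ is the $j$th elementary symmetric function of the $x_i^d$, and $w=x_1\cdots x_s$, so that $e_s=w^d$. If $m=pd$, a character is trivial on $K_{d,s}$ exactly when $a_1,\dots,a_s$ are congruent modulo $\frac1p\Z$.

\begin{lemma}\label{lem:p}
Let $m=pd$ with $p$ an odd prime, and let $n=p-1$. Suppose that $b$ has no zero entry and that $\xi\in H_b$ is $K_{d,p}$-invariant. Then $\sum_{\sigma\in\Sy_p}\sigma^*\xi$ is algebraic.
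\end{lemma}
\begin{proof}
Put $r=n/2$. In Newton's formula for the $p$th power sum, group the monomials by their smallest index. This gives
\[
x_1^m+\dots+x_p^m=pw^d+\sum_{j=1}^re_jv_j,
\]
where $v_j+pe_{p-j}$ is a polynomial in the $e_i$ with $i<p-j$. Thus $e_1,\dots,e_r,v_1,\dots,v_r,w$ are coordinates, and the quotient of the chart $x_0=1$ by $K_{d,p}\rtimes\Sy_p$ is the smooth variety
\[
Y:\quad1+pw^d+e_1v_1+\dots+e_rv_r=0 .
\]
The locus $e_1=\dots=e_r=0$ in $Y$ consists of $d$ copies of $\A^r$. Its complement is a bundle of affine spaces over $\A^r\smallsetminus0$, so has $H^{2r}=0$. Therefore every class in $H^n(Y)$ is algebraic.

Take for $U$ the set where no coordinate vanishes. By Lemma~\ref{lem:open}(ii), the class $\sum\sigma^*\xi$ is algebraic on $U$. Now apply Lemma~\ref{lem:open}(i) in each of the blocks $\sigma b$.
\end{proof}

The next lemma symmetrizes only four of the six variables. It supplies the cycles that are missing from the classical list.

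\begin{lemma}\label{lem:four}
Let $m=5d$ be odd, let $n=4$, and let $\ell$ be odd. Suppose that $b_1,\dots,b_4$ are nonzero and distinct. If $\xi\in H_b$ is $K_{d,4}$-invariant and a nonzero integer multiple of $\xi$ is algebraic, then $\xi$ is algebraic.
\end{lemma}
\begin{proof}
Let $U=\{x_1x_2x_3x_4\ne0\}$. The group $K=K_{d,4}$ acts freely on $U$, because $d$ is odd. The variety
\[
U'=\Bigl\{x\in\A^6:\ \sum x_i^m=0,\ x_1x_2x_3x_4=1\Bigr\}
\]
is an \'etale cover of $U$ of degree $4$. Newton's formula in four variables reads
\[
x_1^m+\dots+x_4^m=e_1^5-5e_1e_4+5(e_1^2-e_2)(e_3-e_1e_2).
\]
Use the coordinates $z=e_1$, $u=5(e_1^2-e_2)$ and $v=e_3-e_1e_2$. Then $Y=U'/(K\rtimes\Sy_4)$ is the smooth hypersurface
\[
F+uv=0\ \text{ in }\A^5,\qquad F=x_0^m+x_5^m+z^5-5z .
\]
The surface $\Sigma=\{F=0\}\subset\A^3$ is smooth. The divisor $u=0$ in $Y$ is $\Sigma\times\A^1$, and its complement is $\A^3\times\C^\times$. So the Gysin map $H^2(\Sigma,\Z)\to H^4(Y,\Z)$ is bijective, and $\operatorname{Pic}\Sigma\to CH^2(Y)$ is surjective. By the Kummer sequence, $H^2(\Sigma,\Z)/c_1(\operatorname{Pic}\Sigma)$ is torsion free. Hence a class in $H^4(Y)$ is algebraic as soon as a nonzero multiple of it is.

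Put $\xi'=\sum_{\sigma\in\Sy_4}\sigma^*\xi$. By Lemma~\ref{lem:open}(ii), its pullback to $U'$ is $\pi^*\theta$ for some $\theta\in H^4(Y)$, where $\pi\colon U'\to Y$ is the quotient map. Applying $\pi_*$ shows that a nonzero multiple of $\theta$ is algebraic. So $\theta$ is algebraic, and therefore so is $4\xi'|_U$. The $24$ blocks $\sigma b$ are distinct, so $\epsilon_b\xi'=\xi$. Since $4$ is a unit in $\OO$, Lemma~\ref{lem:open}(i) finishes the proof.
\end{proof}

\section{Primes not dividing the degree (Theorem~\ref{thm:main}(iii))}\label{sec:away}
In this section all levels are prime to $\ell$, and may be even. For $a\in\mathfrak A$ the block $H_a$ is free of rank one over $\OO$, and pairs perfectly with $H_{-a}$. The trivial block is $\OO\eta$ when $n$ is even. Call $a$ \emph{$\ell$-algebraic} if $H_a$ consists of algebraic classes.

This property is unchanged by permutations and by Galois conjugation. It is also independent of the level. Indeed, the power map $X^n_{em}\to X^n_m$ has degree invertible in $\OO$, so pullback and pushforward along it are isomorphisms on the blocks $H_a$.

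\begin{lemma}\label{lem:ops}
Let $\alpha$ and $\beta$ be characters of $X^r_m$ and $X^s_m$ with no zero entry. There is an isomorphism $H_\alpha\otimes H_\beta\cong H_{\alpha*\beta}$ that is induced in both directions by algebraic correspondences with coefficients in $\OO$. For $r,s$ even, if two of $\alpha$, $\beta$, $\alpha*\beta$ are $\ell$-algebraic, then so is the third.
\end{lemma}
\begin{proof}
Write the equation of $X=X^{r+s+2}_m$ as $F(x)+F'(y)=0$. The blow-up $\widetilde X$ of $X$ along $X^r_m\sqcup X^s_m$ is the hypersurface $u^mF(x)+v^mF'(y)=0$ in a $\PP^1$-bundle over $\PP^{r+1}\times\PP^{s+1}$. The exceptional summands of its cohomology do not contain the character $\alpha*\beta$.

The divisor $i\colon J=\{F=F'=0\}\hookrightarrow\widetilde X$ is a $\PP^1$-bundle $\pi\colon J\to X^r_m\times X^s_m$. The divisor of $F(x)$ on $\widetilde X$ is $J+m\{v=0\}$, so $J$ has degree $-m$ on the fibres of $\pi$. Hence $(\pi_*i^*)(i_*\pi^*)=-m$, which is a unit. Both maps are equivariant and both blocks have rank one, so both maps are isomorphisms.

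If $\alpha$ and $\beta$ are $\ell$-algebraic, it follows that $\alpha*\beta$ is. If $\alpha*\beta$ and $\beta$ are, contract an algebraic generator of $H_\alpha\otimes H_\beta$ with an algebraic generator of $H_{-\beta}$. The result is an algebraic generator of $H_\alpha$.
\end{proof}

Pairs $(x,-x)$ are $\ell$-algebraic, since they live in dimension $0$. Hence Lemma~\ref{lem:ops} gives:
\begin{equation}\label{eq:closed}
\parbox{0.82\textwidth}{if $\nu(a)$ is an integral combination of classes of $\ell$-algebraic characters, then $a$ is $\ell$-algebraic.}
\end{equation}
Indeed, we then have $a*\beta=\beta'$ up to permutation, where $\beta$ and $\beta'$ are juxtapositions of $\ell$-algebraic characters.

\begin{lemma}\label{lem:gens}
The standard characters and $\xi_{15},\xi_{21},\xi_{33},\xi_{39}$ are $\ell$-algebraic for every $\ell$ not dividing their level.
\end{lemma}
\begin{proof}
For the quadruples $\sigma_{2,x}$, $\xi_{15}$ and $\xi_{21}$ this is the Lefschetz $(1,1)$ theorem, which holds integrally. For $\xi_{39}$, use Lemma~\ref{lem:ops} with $r=s=1$ and apply the same theorem to $X^1_{39}\times X^1_{39}$; this is the splitting used in \cite{J}. For $a=\sigma_{p,x}$ with $p$ odd, put the special entry first. Then $a$ is trivial on $K_{d,p}$ and its images under $\Sy_p$ are distinct. Apply Lemma~\ref{lem:p} and then $\epsilon_a$.

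For $\xi_{33}$, consider the smooth cubic fourfold $Q:\ \sum_{i\in\Z/5}u_i^2u_{i+1}+u_*^3=0$. Define
\[
u_i=x_i^{16}x_{i+1}^{-8}x_{i+2}^{4}x_{i+3}^{-2}x_{i+4}\quad(i\in\Z/5),\qquad u_*=x_5^{11}.
\]
Then $u_i^2u_{i+1}=x_i^{33}$. Let $U\subset X^4_{33}$ and $Q^\circ\subset Q$ be the open sets where no coordinate vanishes. The formulas identify $Q^\circ$ with $U/\ker a$, where $a=\frac1{33}(16,25,4,31,1,22)$ is a permutation of $\xi_{33}$. The quotient group $\mu_{33}$ acts on $Q$ by $u_i\mapsto\lambda^{(-2)^i}u_i$, $u_*\mapsto u_*$.

On the coordinate strata with $u_*=0$, the subgroup $\mu_3$ acts trivially. On those with some $u_i=0$, the action of $\mu_{33}$ extends to an action of $\C^\times$, so it is trivial on homology. Thus no faithful character of $\mu_{33}$ occurs in the Borel--Moore homology of $Q\smallsetminus Q^\circ$. For $t$ prime to $33$ we get isomorphisms of eigenspaces
\[
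H^4(Q)_{ta}\cong H^4(Q^\circ)_{ta}\cong H^4(U)_{ta}\cong H_{ta},
\]
compatible with Hodge types. So $H^4(Q)_a$ consists of Hodge classes, and these are algebraic by Voisin's theorem (A4). Pull back to $U$ and use Lemma~\ref{lem:open}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $m$ be odd and $\ell\nmid m$. By Theorem~\ref{thm:A}(i), Lemma~\ref{lem:gens} and \eqref{eq:closed}, every Hodge sextuple of level $m$ is $\ell$-algebraic. Hence the finitely generated group $\ZZ^4_m$ vanishes after localization at $\ell$.
\end{proof}

\section{Primes dividing the degree (Theorem~\ref{thm:main}(i),(ii))}\label{sec:at}
Now let $n=4$, let $m$ be prime to $6$, and let $\ell\mid m$. A block can contain many Hodge characters, and its Hodge lattice need not be the sum of the lattices belonging to the separate families of characters. We describe it by functions on $G$.

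For a set $B$ of characters, let $\FF(B)$ be the module of functions $G\to\OO$ that lie in the $\C$-span of $B$. Let $\Pi$ be Pham's cycle, and put $\phi_\xi(g)=\langle g^*\xi,\Pi\rangle$. By (A1), the primitive lattice $\eta^\perp$ is a quotient of $\Z[G]$ with generator $\Pi$. By Poincar\'e duality, its dual is $H^4(X,\Z)/\Z\eta$. Therefore
\[
H^4(X)/\OO\eta\ \xrightarrow{\ \sim\ }\ \FF(\mathfrak A),\qquad\xi\mapsto\phi_\xi .
\]
We identify a class modulo $\eta$ with its function. The Hodge classes in a block $b$ then form $\FF(B)$, where $B$ is the set of Hodge characters in that block.

By Theorem~\ref{thm:B}, an $\OO$-valued function spanned by paired characters in $\mathfrak A$ is algebraic. By Theorem~\ref{thm:A}(ii), it remains to treat the blocks that contain a permutation of some $\sigma_{5,x}$. In particular we may assume $m=5d$.

\begin{proposition}\label{prop:seven}
If $\ell\ge7$, every Hodge class in such a block is algebraic.
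\end{proposition}
\begin{proof}
After a permutation, $b=(x,x+\frac15,\dots,x+\frac45,-5x)$ with $x$ of order prime to $\ell$. Put $K=K_{d,4}$. By Theorem~\ref{thm:main}(iii), every Hodge class has a nonzero algebraic multiple.

Suppose first that $5x\ne0$. Since $m$ is prime to $6$, no two entries of $b$ are opposite, and $-5x\notin x+\frac15\Z$. So every character in $B$ is standard with its special entry in the last place. All of them are trivial on $K$, and Lemma~\ref{lem:four} applies.

If $5x=0$, we may assume $b=(0,\frac15,\frac25,\frac35,\frac45,0)$. A standard character in $B$ has its special entry first or last, so it is trivial on $K$. A paired character in $B$ is trivial on the subgroup
\[
P=\{g_0=g_5,\ g_1=g_4,\ g_2=g_3\}.
\]
Let $\phi\in\FF(B)$. It is invariant under $P\cap K$, and it satisfies
\[
\phi(gg'k)=\phi(gg')+\phi(gk)-\phi(g)\qquad(g\in G,\ g'\in P,\ k\in K).
\]
Choose a representative $g$ of each coset of $PK$, and put
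\[
\phi_1(gg'k)=\phi(gk)-\phi(g),\qquad\phi_2(gg'k)=\phi(gg').
\]
These are well-defined $\OO$-valued functions with $\phi=\phi_1+\phi_2$. The first is $P$-invariant and the second is $K$-invariant. They may still involve characters with a zero entry, which we now remove.

Let $T\cong\mu_m$ be the group that scales $x_0$, and let $N_T$ be the sum of its elements. We have $N_T\phi=0$, so $N_T\phi_1=-N_T\phi_2$ is invariant under $T$, $P$ and $K$. The character $g_0/g_5$ is faithful on $T$ and trivial on $PK$, so $T$ acts freely on $G/PK$. Hence $N_T\phi_1=N_T\psi$ for some $PK$-invariant $\psi\colon G\to\OO$. Replace $\phi_1$ by $\epsilon_b(\phi_1-\psi)$ and $\phi_2$ by $\epsilon_b(\phi_2+\psi)$.

Now every character occurring in $\phi_1$ lies in the block, is trivial on $P$, and has $a_0\ne0$. Such a character is paired and has no zero entry. So $\phi_1$ is algebraic by Theorem~\ref{thm:B}. The difference $\phi_2=\phi-\phi_1$ is a $K$-invariant Hodge class in $H_b$, so it is algebraic by Lemma~\ref{lem:four}.
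\end{proof}

\begin{proposition}\label{prop:five}
If $\ell=5$ and $25\nmid m$, every Hodge class in such a block is algebraic.
\end{proposition}
\begin{proof}
After a permutation, $b=(-5x,x,x,x,x,x)$ with $x$ of order prime to $30$. We have $x\ne0$, because $25\nmid m$. No two entries of $b$ are opposite, and $-5x\ne x$. Hence $B$ consists of the $120$ characters obtained from $b$ by adding the five elements of $\frac15\Z/\Z$, in some order, to the last five entries.

Normalize $g_0=1$, so that $G_5=\mu_5^5$. All characters in the block lie in $\mathfrak A$. So $H_b$ is the module of all functions $\mu_5^5\to\OO$, and $K_{d,5}\subset G'$ acts trivially on it. By (A1), an element $\sigma\in\Sy_5$ acts on these functions by permuting the variables and multiplying by $\sgn\sigma$.

Let $\zeta$ be a primitive fifth root of unity, and apply Lemma~\ref{lem:p} to the indicator function of the point $(1,\zeta,\dots,\zeta^4)$. We find that
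\[
\kappa(g)=\Delta(g_1,\dots,g_5)/\Delta(1,\zeta,\dots,\zeta^4)\in\{0,\pm1\}
\]
is algebraic, where $\Delta$ is the Vandermonde determinant. Expanding the numerator shows that $\kappa\in\FF(B)$. Since $\FF(B)$ has rank $120$, it is generated by the translates of $\kappa$ provided that these span a space of dimension $120$ modulo $5$.

Identify $\F_5$-valued functions with the group ring $\F_5[t_1,\dots,t_5]/(t_i^5-1)=\F_5[s_1,\dots,s_5]/(s_i^5)$, where $s_i=t_i-1$. Then $\kappa=\Delta(t)=\Delta(s)$. Let $\delta=(0,1,2,3,4)$, and let $\alpha,\beta$ run over the $120$ integer vectors between $0$ and $\delta$ componentwise. The coefficient of $(s_1\cdots s_5)^4$ in $\Delta(s)s^\alpha s^{\delta-\beta}$ is $\pm1$ if $\alpha-\beta+\delta$ is a permutation of $\delta$, and is $0$ otherwise. The first case includes $\alpha=\beta$, and it forces $\alpha\ge\beta$ lexicographically. This matrix of coefficients is therefore invertible, and the $120$ elements $\Delta(s)s^\alpha$ are independent.
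\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i),(ii)}]
By part (iii), only the primes $\ell\mid m$ remain. Proposition~\ref{prop:seven} treats $\ell\ge7$, and Proposition~\ref{prop:five} treats $\ell=5$ when $25\nmid m$.
\end{proof}

\begin{remark}
Planes and Aoki's surfaces do not generate $\Hdg$ for $m=35$. Up to automorphisms, Aoki's surface is given by $e_1=e_2=0$ and $x_0^5=c\,x_1\cdots x_5$, with $c$ a constant. Its stabilizer shows that it involves only characters with $a_1\equiv\dots\equiv a_5$ modulo $\frac15\Z$ and $a_0=-5a_1$. No such character in $\mathfrak A$ is paired.

If these cycles generated, then for $\ell=7$ and $b=(0,\frac15,\dots,\frac45,0)$ the module $\FF(B)$ would be the direct sum of its paired part and its standard part. Modulo a prime of $\OO$ above $7$, each summand contains a nonzero $G_7$-invariant vector. The two vectors would be independent functions on $G_7$, although both are constant.
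\end{remark}

\section{All degrees and dimensions (Theorem~\ref{thm:C})}\label{sec:C}
The tables of \cite{MMRV} suggest that only finitely many Hodge characters of a given length exist modulo standard ones. The next proposition proves this, with control of the level.

\begin{proposition}\label{prop:fin}
Let $a^{(k)}$ be a sequence of Hodge characters of fixed length $N$ and levels $m_k$. After passing to a subsequence, there are an integer $D\ge1$ and a Hodge character $c'$, possibly empty, such that $\nu(a^{(k)})-\nu(c')\in S_{Dm_k}$ for all $k$.
\end{proposition}
\begin{proof}
By a diagonal argument, assume that for each $\lambda\in\Z^N$ the sequence $\lambda\cdot a^{(k)}\in\Q/\Z$ is either eventually constant or of order tending to infinity. The $\lambda$ of the first kind form a saturated subgroup $\Lambda$. Its annihilator $T\subset(\mathbb R/\Z)^N$ is a connected torus. After dropping finitely many terms, $a^{(k)}=c+x^{(k)}$ with $c$ fixed, of level $r$ say, and $x^{(k)}\in T$.

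Let $t$ run over the units modulo $rm_k$ that are $1$ modulo $r$. The points $tx^{(k)}$ become equidistributed in $T$ as $k\to\infty$. Indeed, for $\lambda\notin\Lambda$ the order $R$ of $\lambda\cdot x^{(k)}$ tends to infinity. The estimate for Gauss sums bounds the corresponding Weyl average by $r\sqrt R/\varphi(R)$.

The function $\Phi(x)=\sum B_1(c_i+x_i)$ on $T$ vanishes at all these points, because $c+tx^{(k)}=ta^{(k)}$. Hence $\Phi$ vanishes wherever it is continuous.

Let $I$ be the set of $i$ such that $x_i$ is identically zero on $T$. For $i\notin I$ write $x_i=n_i\mu_i(x)$, where $n_i\neq0$ is an integer and $\mu_i$ is a primitive character of $T$, chosen once and for all up to sign. Use the identities
\[
B_1(-y)=-B_1(y),\qquad B_1(sy)=\sum_{j\bmod s}B_1(y+j/s)
\]
to rewrite $\sum_{i\notin I}B_1(c_i+x_i)$ as $\sum w_{\mu,\gamma}B_1(\gamma+\mu(x))$, summed over distinct pairs $(\mu,\gamma)$. The hypersurfaces $\mu(x)=-\gamma$ are connected and distinct. Across a general point of one of them, $\Phi$ jumps by $\pm w_{\mu,\gamma}$. So all $w_{\mu,\gamma}$ vanish.

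The same identities hold for the symbols $[y]$, modulo standard elements and $[\frac12]$. With $D=2r\prod|n_i|$ we conclude that
\[
\nu(a^{(k)})\equiv\sum_{i\in I}[c_i]+\varepsilon[\tfrac12]\pmod{S_{Dm_k}},
\]
where $\varepsilon\in\{0,1\}$ is constant along a subsequence. The right side is $\nu(c')$ for a fixed tuple $c'$ of nonzero entries. This tuple has sum zero and satisfies the Hodge condition, because $a^{(k)}$ and the standard characters do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose the theorem fails for $n$. Then there are distinct primes $\ell_k$, levels $m_k$ prime to $\ell_k$, and Hodge characters $a^{(k)}$ of $X^n_{m_k}$ that are not $\ell_k$-algebraic. Apply Proposition~\ref{prop:fin}. By (A5), the fixed character $c'$ is $\ell$-algebraic for all but finitely many $\ell$. For large $k$ we also have $\ell_k\nmid D$. Then Lemma~\ref{lem:gens} and \eqref{eq:closed} show that $a^{(k)}$ is $\ell_k$-algebraic, a contradiction.
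\end{proof}

\section{Outlook: the remaining primes}\label{sec:open}
The natural conjecture is that $\ZZ^4_m=0$ for every $m$. We have neither a proof nor a counterexample. In odd degree two cases are left.
\begin{enumerate}
\item[(1)] The prime $5$, when $25\mid m$. The trivial block then contains paired characters together with standard characters having their special entry in each of the six places. Lemmas~\ref{lem:p} and~\ref{lem:four} do not apply to this block.
\item[(2)] The primes dividing $m$, when $3\mid m$. Several families of Hodge characters then meet in one block. Theorem~\ref{thm:A}(i) controls each character separately, but not the congruences between them.
\end{enumerate}
In even degree we prove only Theorem~\ref{thm:C}.

\appendix
\section{The cited statements}\label{app}
\begin{itemize}
\item[(A1)] (Pham \cite{Pham}; see \cite[\S2, Thm.~2.1]{DS}.) Let $n$ be even. In the chart $x_0=1$, let $D$ be the simplex of points $e^{\pi i/m}(s_1,\dots,s_{n+1})$ with $s_j\ge0$ and $\sum s_j^m=1$. Let $\gamma_j$ multiply $x_j$ by $e^{2\pi i/m}$. Then the cycle $\Pi=\prod_{j=1}^{n+1}(1-\gamma_j^{-1})D$ generates the primitive lattice $\eta^\perp\subset H_n(X,\Z)$ over $\Z[G]$. It is visible from the formula that a permutation of $x_1,\dots,x_{n+1}$ multiplies $\Pi$ by its sign.
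\item[(A2)] (Degtyarev--Shimada \cite[Thm.~1.1(b)]{DS}.) The quotient of $H_n(X^n_m,\Z)$ by the classes of the linear subspaces of Theorem~\ref{thm:B} has the same torsion subgroup, up to isomorphism, as the ring $A^{\otimes(n+1)}/I$ of \S\ref{sec:B}.
\item[(A3)] (Ran \cite{Ran}, Shioda \cite{Shioda}, Aoki \cite[Thm.~A]{Aoki83}.) These linear subspaces span $\C\eta\oplus\bigoplus_{a\text{ paired}}V(a)$. Every Hodge character of $X^n_m$ is paired if $m$ is prime, or if every prime factor of $m$ exceeds $n+2$.
\item[(A4)] (Voisin \cite[Thm.~18]{Voisin}.) On a smooth complex cubic fourfold, every integral Hodge class of degree $4$ is the class of an algebraic cycle.
\item[(A5)] (OpenAI \cite{OpenAI}.) The rational Hodge conjecture holds for complex abelian varieties with complex multiplication. Jacobians of Fermat curves are of this kind. By the inductive structure of \cite{SK}, it follows that $\ZZ^n_m$ is finite for all $m$ and all even $n$. This is used only in the proof of Theorem~\ref{thm:C}.
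\end{itemize}

\begin{thebibliography}{99}
\bibitem{AMV} E.~Aljovin, H.~Movasati, R.~Villaflor Loyola, \emph{Integral Hodge conjecture for Fermat varieties}, J.~Symbolic Comput.\ \textbf{95} (2019), 177--184.
\bibitem{Aoki83} N.~Aoki, \emph{On some arithmetic problems related to the Hodge cycles on the Fermat varieties}, Math.\ Ann.\ \textbf{266} (1983), 23--54; Erratum, \textbf{267} (1984), 572.
\bibitem{Aoki87} N.~Aoki, \emph{Some new algebraic cycles on Fermat varieties}, J.~Math.\ Soc.\ Japan \textbf{39} (1987), 385--396.
\bibitem{Bredon} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem{daSilva} G.~da Silva Jr., \emph{Notes on the Hodge conjecture for Fermat varieties}, Experimental Results \textbf{2} (2021), e22.
\bibitem{Deg} A.~Degtyarev, \emph{Lines generate the Picard group of a Fermat surface}, J.~Number Theory \textbf{147} (2015), 454--477.
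\bibitem{DS} A.~Degtyarev, I.~Shimada, \emph{On the topology of projective subspaces in complex Fermat varieties}, J.~Math.\ Soc.\ Japan \textbf{68} (2016), 975--996.
\bibitem{FK} D.~Favero, T.~L.~Kelly, \emph{The Chern character of a coherent sheaf on a smooth projective hypersurface}, arXiv:2609.12759.
\bibitem{GP} A.~M.~Garsia, C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv.\ Math.\ \textbf{94} (1992), 82--138.
\bibitem{J} R.~Jumagulov, \emph{The Hodge conjecture for Fermat fourfolds of odd degree at most 199}, arXiv:2608.18134.
\bibitem{Kang} S.-J.~Kang, \emph{Refined motivic dimension of some Fermat varieties}, Bull.\ Aust.\ Math.\ Soc.\ \textbf{93} (2016), 223--230.
\bibitem{KR} N.~Koblitz, D.~Rohrlich, \emph{Simple factors in the Jacobian of a Fermat curve}, Canad.\ J.~Math.\ \textbf{30} (1978), 1183--1205.
\bibitem{MMRV} M.~Miranda, H.~Movasati, L.~Rufino, R.~Villaflor, \emph{Lengths of Hodge characters in Fermat varieties}, arXiv:2609.27301.
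\bibitem{MOY} S.~Murai, H.~Ohsugi, K.~Yanagawa, \emph{A note on the reducedness and Gr\"obner bases of Specht ideals}, Comm.\ Algebra \textbf{50} (2022).
\bibitem{OpenAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 30 September 2026, github.com/openai/math.
\bibitem{Pham} F.~Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull.\ Soc.\ Math.\ France \textbf{93} (1965), 333--367.
\bibitem{Ran} Z.~Ran, \emph{Cycles on Fermat hypersurfaces}, Compositio Math.\ \textbf{42} (1980/81), 121--142.
\bibitem{Shioda} T.~Shioda, \emph{The Hodge conjecture for Fermat varieties}, Math.\ Ann.\ \textbf{245} (1979), 175--184.
\bibitem{SK} T.~Shioda, T.~Katsura, \emph{On Fermat varieties}, T\^ohoku Math.\ J.\ \textbf{31} (1979), 97--115.
\bibitem{Voisin} C.~Voisin, \emph{Some aspects of the Hodge conjecture}, Jpn.\ J.~Math.\ \textbf{2} (2007), 261--296.
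\end{thebibliography}
\end{document}
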